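\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Symm{\mathfrak S}

\begin{document}

\title{Convex Equipartitions via a Product of Permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blagojevi\'c and Ziegler that the configuration space $F(\R^d,n)$ maps $\Symm_n$-equivariantly to the sphere $S(W_n^{\oplus(d-1)})$ exactly when $n$ is not a prime power. Two explicit formulas move the problem to a single convex polytope, where it is settled by a count of facets and the mapping degree. No cell decomposition of the configuration space is needed.
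\end{abstract}

\section{Introduction}

The theorem treated in this paper grew out of a question on fair division from 2006.

\begin{conjecture}[Nandakumar \& Ramana Rao \cite{NR}]
For each $n\ge2$, a convex polygon can be cut into $n$ convex parts that all have the same area and the same perimeter.
\end{conjecture}

Its authors settled the case $n=2$, and B\'ar\'any, Blagojevi\'c \& Sz\H{u}cs \cite{BBS} the case $n=3$. Prime powers were handled by Karasev, Hubard \& Aronov \cite{KHA} and by Blagojevi\'c \& Ziegler \cite{BZ}. Building on this, Akopyan, Avvakumov \& Karasev \cite{AAK} proved the conjecture for all~$n$.

The prime power case, and its analogue in $\R^d$, rest on one topological statement. Let $F(\R^d,n)$ be the space of $n$-tuples of pairwise distinct points of $\R^d$, and let $W_n\subset\R^n$ be the hyperplane of vectors with coordinate sum zero. The symmetric group $\Symm_n$ acts on both by relabeling. Optimal transport assigns to each configuration a partition of a given convex body into $n$ convex parts of equal volume. If $d-1$ given continuous functions are never simultaneously equalized on these parts, then their deviations from the mean define an equivariant map to the unit sphere of $W_n^{\oplus(d-1)}$. It is known precisely when there is such a map.

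\begin{theorem}[Blagojevi\'c \& Ziegler {\cite[Thm.~1.2]{BZ}}]\label{thm:main}
Let $d\ge2$ and $n\ge2$. There is a continuous $\Symm_n$-equivariant map
\[
F(\R^d,n)\ \longrightarrow\ S(W_n^{\oplus(d-1)})
\]
if and only if $n$ is not a power of a prime.
\end{theorem}

The proof in \cite{BZ} stratifies $W_n^{\oplus d}$ in the manner of Fox and Neuwirth, determines the face poset, retracts the configuration space to a subcomplex of the dual cell complex, and then applies equivariant obstruction theory. The non-existence half goes back to Fuks \cite{Fuks} and Vassiliev \cite{Vassiliev} for $d=2$. It is proved for all $d$ in \cite[Thm.~1.10]{KHA}, using a cell decomposition of the one-point compactification, twisted coefficients, and transversality.

A second route to the existence half starts from an equivariant self-map of the sphere of degree zero. Such maps were constructed by Avvakumov \& Karasev \cite{AK}, Avvakumov \& Kudrya \cite{AKu}, and Avvakumov, Karasev \& Skopenkov \cite{AKS}; the last paper covers all $d\ge3$. For $d=2$ and $n=6$, however, no such self-map exists \cite[Thm.~1.4(b)]{AKu}.

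Here we prove both halves of Theorem~\ref{thm:main}, for all $d$ and $n$ and without case distinctions. From topology we use only basic singular homology and Hopf's theorem on self-maps of a sphere. In Section~\ref{sec:polytope} we take a product $Q$ of $d-1$ permutahedra and write down two maps
\[
s:Q\longrightarrow F(\R^d,n)\qquad\text{and}\qquad \rho:F(\R^d,n)\longrightarrow Q.
\]
They convert equivariant maps on $F(\R^d,n)$ into maps on $Q$ that commute with certain shuffles, and back. The facets of $Q$ fall into classes of sizes $\binom nj$ under these shuffles. In Section~\ref{sec:degree} we deduce that the equivariant map exists if and only if
\begin{equation}\label{eq:binom}
a_1\binom n1+a_2\binom n2+\dots+a_{n-1}\binom n{n-1}\ =\ 1
\end{equation}
is solvable in integers. As in \cite{BZ}, Ram's observation \cite{Ram} on the rows of Pascal's triangle then finishes the proof.

Several ingredients have earlier sources. Gluing products of permutahedra along shuffles is Milgram's construction \cite{Milgram}; for its relation to configuration spaces see Berger \cite{Berger} and Kaufmann \& Zhang \cite{KZ}. For $d=2$ the permutahedra also appear as the maximal cells in \cite{BZ}. Comparing a given map with the projection that forgets the last coordinate is common to \cite{BZ} and \cite{KHA}. Lemma~\ref{lem:difference} is an algebraic form of the classical difference cochain; chain homotopies are used in a similar way by Walker \cite{Walker}. Changing a degree by multiples of $\binom nj$ near points whose columns take only two values is the idea of \cite{AK,AKu,AKS}.

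Our contribution is the pair of maps $s$ and $\rho$, which makes it unnecessary to know the homotopy type of $F(\R^d,n)$. It also frees the local modifications of \cite{AK,AKu,AKS} from all symmetry conditions, so that they work for $d=2$ as well.

\section{From Configuration Spaces to a Polytope}\label{sec:polytope}

Fix $d,n\ge2$, and put $[n]:=\{1,\dots,n\}$ and
\[
F:=F(\R^d,n),\qquad V:=W_n^{\oplus(d-1)},\qquad M:=\dim V=(d-1)(n-1).
\]
An element $y\in V$ is a matrix $(y_{ri})$ whose columns $y_1,\dots,y_n\in\R^{d-1}$ add up to zero. Permutations act on $V$ by $(\tau y)_{\tau(i)}=y_i$, and on $F$ by the same rule. The action on $F$ is free. All norms are Euclidean, and all maps between spaces are continuous. Radial projection allows us to replace the sphere in Theorem~\ref{thm:main} by $V\setminus\{0\}$.

\subsection{The polytope and its shuffles}

Let $Q$ be the set of all $y\in V$ such that
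\begin{equation}\label{eq:Q}
\sum_{i\in A}y_{ri}\ \le\ |A|\,(n-|A|)\qquad\text{for all } r\in[d-1]\text{ and }A\subseteq[n].
\end{equation}
For $A=\emptyset$ and $A=[n]$ this reads $0\le0$; we call the other subsets \emph{proper}. Singletons and their complements give $|y_{ri}|\le n-1$. Hence $Q$ is an $\Symm_n$-invariant $M$-dimensional polytope with $0$ in its interior. It is a product of $d-1$ permutahedra, one for each row.

For proper $A$, let $Q_{r,A}$ be the face on which \eqref{eq:Q} is an equality. Then $\tau Q_{r,A}=Q_{r,\tau A}$. Let $b_{r,A}\in V$ have the entry $n-|A|$ at the positions $(r,i)$ with $i\in A$, the entry $-|A|$ elsewhere in row $r$, and zeros in the other rows.

\begin{lemma}\label{lem:facets}
The faces $Q_{r,A}$ are the facets of $Q$, each listed once, and $b_{r,A}$ lies in the relative interior of $Q_{r,A}$. If $y\in Q_{r,A}$, $i\in A$ and $k\notin A$, then $\|y_i-y_k\|\ge2$.
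\end{lemma}

\begin{proof}
At $b_{r,A}$, the inequality for row $r$ and a proper set $B$ has slack
\[
(n-|B|)\,|B\setminus A|+|B|\,|A\setminus B|,
\]
which is positive unless $B=A$. In the other rows the inequalities for proper sets are strict. This proves the first sentence. For the second, let $j=|A|$. Comparing the equality for $A$ with the inequalities for $A\setminus\{i\}$ and $A\cup\{k\}$ gives $y_{ri}\ge n-2j+1$ and $y_{rk}\le n-2j-1$.
\end{proof}

\begin{definition}
Two indices $i,k$ are \emph{close} for $y\in Q$ if $\|y_i-y_k\|<2$. A \emph{shuffle of $y$} is a permutation $\tau$ with $\tau(i)<\tau(k)$ for all close pairs $i<k$. A map $g$ from $Q$ or $\partial Q$ to an $\Symm_n$-space is \emph{shuffle-equivariant} if
\[
g(\tau y)=\tau g(y)\qquad\text{whenever $\tau$ is a shuffle of $y$.}
\]
\end{definition}

For a proper set $A$ of size $j$, let $\tau_A$ be the permutation that maps $[j]$ onto $A$ and is increasing on both $[j]$ and $[n]\setminus[j]$. By Lemma~\ref{lem:facets},
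\begin{equation}\label{eq:shuffle}
\tau_A\text{ is a shuffle of every point of }Q_{r,[j]},\quad\text{and}\quad \tau_AQ_{r,[j]}=Q_{r,A}.
\end{equation}

\begin{example}
For $n=2$, writing $y=(u,-u)$ identifies $Q$ with the cube $[-1,1]^{d-1}$. A map $Q\to V$ is shuffle-equivariant if it is odd on the set where $\|u\|\ge1$, as in the Borsuk--Ulam theorem. For $d=2$ and $n=3$, the polytope $Q$ is the hexagon whose vertices are the permutations of $(2,0,-2)$. The shuffles $\tau_A$ sort its edges into two classes of three.
\end{example}

\subsection{The two maps}

We write $\R^d=\R^{d-1}\times\R$ and call the last coordinate the \emph{height}. The first map separates coinciding columns of $y$ by lifting them in the order of their labels.

\begin{lemma}\label{lem:s}
The formula
\[
s(y)_i:=\big(y_i,h_i(y)\big),\qquad h_i(y):=\sum_{k<i}\max\{0,\,2-\|y_i-y_k\|\}
\]
defines a shuffle-equivariant map $s:Q\to F$.
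\end{lemma}

\begin{proof}
Suppose that $y_i=y_\ell$ with $i<\ell$. The sum $h_\ell(y)$ contains all terms of $h_i(y)$, and also the term $2$ for $k=i$. Thus $h_\ell(y)>h_i(y)$, and so $s(y)\in F$.

If $\tau$ is a shuffle of $y$, then
\[
h_{\tau(i)}(\tau y)=\sum_{k:\ \tau(k)<\tau(i)}\max\{0,\,2-\|y_i-y_k\|\}=h_i(y),
\]
since only indices $k$ close to $i$ contribute, and for these $\tau(k)<\tau(i)$ is equivalent to $k<i$.
\end{proof}

For $x\in F$ and $i\ne k$ let $u_{ik}:=(x_i-x_k)/\|x_i-x_k\|$, and put
\[
R_i:=\sum_{k\ne i}u_{ik}\in\R^d,\qquad \rho(x)_i:=\text{the first $d-1$ coordinates of }R_i.
\]

\begin{lemma}\label{lem:rho}
This defines an equivariant map $\rho:F\to Q$. If $i\neq k$ and the points $x_i,x_k$ have the same height, then $i,k$ are not close for $\rho(x)$.
\end{lemma}

\begin{proof}
Continuity and equivariance are clear. Since $u_{ki}=-u_{ik}$, the sum $\sum_{i\in A}R_i$ equals the sum of the $|A|(n-|A|)$ unit vectors $u_{ik}$ with $i\in A$ and $k\notin A$. Hence $\rho(x)\in Q$.

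Nonzero vectors $v,w$ at angle $\alpha$ satisfy
\[
\Big\langle \frac v{\|v\|}-\frac w{\|w\|},\,v-w\Big\rangle=(\|v\|+\|w\|)(1-\cos\alpha)\ \ge\ 0 .
\]
With $v=x_i-x_\ell$ and $w=x_k-x_\ell$ this yields
\[
\langle R_i-R_k,u_{ik}\rangle\ =\ 2+\sum_{\ell\ne i,k}\langle u_{i\ell}-u_{k\ell},u_{ik}\rangle\ \ge\ 2 .
\]
If $x_i$ and $x_k$ have the same height, then the unit vector $u_{ik}$ lies in $\R^{d-1}\times\{0\}$, and therefore $\|\rho(x)_i-\rho(x)_k\|\ge2$.
\end{proof}

\begin{theorem}[Reduction to $Q$]\label{thm:reduction}
Let $Z$ be any $\Symm_n$-space. There is an equivariant map $F\to Z$ if and only if there is a shuffle-equivariant map $Q\to Z$.
\end{theorem}

\begin{proof}
If $f:F\to Z$ is equivariant, then $f\circ s$ is shuffle-equivariant. Conversely, let $g:Q\to Z$ be shuffle-equivariant. For $x\in F$ with heights $z_1,\dots,z_n$, choose $\sigma\in\Symm_n$ that \emph{sorts} $x$, meaning $z_{\sigma(1)}\le\dots\le z_{\sigma(n)}$, and set
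\begin{equation}\label{eq:f}
f(x):=\sigma\, g\big(\sigma^{-1}\rho(x)\big).
\end{equation}

Suppose that $\tilde\sigma$ also sorts $x$. Put $\tau:=\tilde\sigma^{-1}\sigma$ and $y:=\sigma^{-1}\rho(x)$, so that $y_i=\rho(x)_{\sigma(i)}$. If $i<k$ are close for $y$, then $z_{\sigma(i)}<z_{\sigma(k)}$ by Lemma~\ref{lem:rho}. As $\tilde\sigma$ sorts $x$, this forces $\tau(i)<\tau(k)$. So $\tau$ is a shuffle of $y$, and
\[
\tilde\sigma\, g\big(\tilde\sigma^{-1}\rho(x)\big)=\tilde\sigma\, g(\tau y)=\tilde\sigma\tau\, g(y)=\sigma\, g(y).
\]
Thus $f$ is well defined. It is continuous on each of the $n!$ closed sets $\{x:\sigma\text{ sorts }x\}$, which cover $F$. It is equivariant because $\gamma\sigma$ sorts $\gamma x$ whenever $\sigma$ sorts $x$.
\end{proof}

\section{Mapping Degrees}\label{sec:degree}

It remains to connect equivariant maps $F\to V\setminus\{0\}$ with equation \eqref{eq:binom}. We write $C_*$ for the augmented singular chain complex with integer coefficients, and $\widetilde H_*$ for its homology.

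\subsection{Counting facets}

\begin{lemma}\label{lem:difference}
Let a group $G$ act freely on a space $Y$. Let $m\ge0$, and let $Z$ be a $G$-space with $\widetilde H_k(Z)=0$ for $k<m$. For any two equivariant maps $f_0,f_1:Y\to Z$ there is a $G$-equivariant homomorphism $\theta:C_m(Y)\to\widetilde H_m(Z)$ such that
\[
\theta(c)=[f_{1\#}c]-[f_{0\#}c]\qquad\text{for every cycle }c\in C_m(Y).
\]
\end{lemma}

\begin{proof}
Put $\Phi:=f_{1\#}-f_{0\#}$. We construct equivariant homomorphisms $D:C_k(Y)\to C_{k+1}(Z)$ with $\partial D=\Phi-D\partial$ for all $k<m$. In negative degrees $\Phi=0$, and we take $D=0$. Once $D$ is defined in degrees below $k$, the chain $\Phi c-D\partial c$ is a cycle for every $c\in C_k(Y)$, because
\[
\partial(\Phi c-D\partial c)=\Phi\partial c-(\Phi\partial c-D\partial\partial c)=0.
\]
For $k<m$ this cycle is a boundary. We choose a chain $Dc$ that it bounds for one singular simplex $c$ in each orbit, and extend equivariantly and linearly. This is possible since $G$ permutes the singular simplices of $Y$ freely. For $k=m$ we set $\theta(c):=[\Phi c-D\partial c]$.
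\end{proof}

\begin{proposition}\label{prop:necessary}
If there is an equivariant map $f:F\to V\setminus\{0\}$, then \eqref{eq:binom} has an integer solution.
\end{proposition}

\begin{proof}
Orient $V$, and let $\varepsilon(\tau)=\pm1$ be the determinant of $\tau$ on $V$. Let $q\in C_M(Q)$ be the fundamental chain of the barycentric subdivision of $Q$. That is, $q$ is the sum of its $M$-simplices, with vertices ordered by the dimensions of the corresponding faces of $Q$, and with signs given by the orientation. Then $\tau q=\varepsilon(\tau)q$. Grouping the terms of $\partial q$ by the facet that contains them, we get
\[
\partial q=\sum_{r,A}q_{r,A},\qquad \tau q_{r,A}=\varepsilon(\tau)\,q_{r,\tau A}.
\]
The class $\xi:=[\partial q]$ generates $\widetilde H_{M-1}(V\setminus\{0\})\cong\Z$, and $\tau\xi=\varepsilon(\tau)\xi$.

Let $\pi:F\to V$ be the equivariant map that forgets the heights and then subtracts the mean of the $n$ points. Then $\pi\circ s=\mathrm{id}_Q$, so $Y:=\{x\in F:\pi(x)\ne0\}$ contains $s(\partial Q)$. Apply Lemma~\ref{lem:difference} with $m=M-1$ to the maps $f_0=f$ and $f_1=\pi$ from $Y$ to $V\setminus\{0\}$. The cycle $c:=s_\#\partial q$ satisfies $\pi_\#c=\partial q$, whereas $f_\#c$ is the boundary of the chain $(f\circ s)_\#q$ in $V\setminus\{0\}$. Hence
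\[
\theta(c)=\xi .
\]

Now write $c=\sum_{r,A} c_{r,A}$ with $c_{r,A}:=s_\#q_{r,A}$, and let $|A|=j$. By \eqref{eq:shuffle} and Lemma~\ref{lem:s} we have $s\circ\tau_A=\tau_A\circ s$ on $Q_{r,[j]}$. Therefore $c_{r,A}=\varepsilon(\tau_A)\,\tau_Ac_{r,[j]}$, and
\[
\theta(c_{r,A})=\varepsilon(\tau_A)\,\tau_A\theta(c_{r,[j]})=\varepsilon(\tau_A)^2\,\theta(c_{r,[j]})=\theta(c_{r,[j]}).
\]
Summing over all facets gives
\[
\xi\ =\ \sum_{j=1}^{n-1}\binom nj\sum_{r=1}^{d-1}\theta(c_{r,[j]}).
\]
So the integers $a_j$ defined by $a_j\xi=\sum_r\theta(c_{r,[j]})$ solve \eqref{eq:binom}.
\end{proof}

\subsection{When can the degree be made zero?}

We need two standard facts about a sphere $\Sigma$ of positive dimension. First, a self-map of degree zero is null-homotopic; this is Hopf's theorem \cite[Cor.~4.25]{Hatcher}. Second, for any closed disc $\Delta\subset\Sigma$ and any $a\in\Z$, some self-map of degree $1-a$ is the identity outside the interior of $\Delta$. To obtain it, pinch off a small sphere at the center of $\Delta$ and map that sphere to $\Sigma$ with degree $-a$. If this is done in several disjoint discs, then the changes of degree add up.

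\begin{proposition}\label{prop:sufficient}
If \eqref{eq:binom} has an integer solution, then there is a shuffle-equivariant map $g:Q\to\partial Q$.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_{n-1}$ be a solution. Necessarily $n\ge3$, so the sphere $\partial Q$ has positive dimension. Choose $0<\delta<1$ so small that for every proper set $A$,
\[
\Delta_A:=\{y\in\partial Q:\|y-b_{1,A}\|\le\delta\}
\]
is a disc in the relative interior of the facet $Q_{1,A}$. These discs are pairwise disjoint, and $\tau\Delta_A=\Delta_{\tau A}$ for all $\tau\in\Symm_n$. The columns of $b_{1,A}$ are constant on $A$ and on its complement. Hence for $y\in\Delta_A$ any two indices in $A$ are close, and so are any two indices outside $A$.

For $1\le j<n$, take any map $\varphi_j:\partial Q\to\partial Q$ of degree $1-a_j$ that is the identity outside the interior of $\Delta_{[j]}$. Define $\varphi:\partial Q\to\partial Q$ by
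\[
\varphi:=\tau_A\,\varphi_{|A|}\,\tau_A^{-1}\ \text{ on }\Delta_A,\qquad \varphi:=\mathrm{id}\ \text{ outside the discs.}
\]
Conjugation by a homeomorphism preserves the degree, so
\[
\deg\varphi=1-\sum_{j=1}^{n-1}a_j\binom nj=0.
\]

The map $\varphi$ is shuffle-equivariant. Indeed, let $\tau$ be a shuffle of $y\in\partial Q$. If $y$ lies in none of the discs, then neither does $\tau y$, and $\varphi$ fixes both points. If $y\in\Delta_A$, then $\tau$ is increasing on $A$ and on its complement. Thus $\tau_{\tau A}=\tau\tau_A$, and
\[
\varphi(\tau y)=\tau\tau_A\,\varphi_{|A|}(\tau_A^{-1}y)=\tau\varphi(y).
\]

Finally, choose $0<\eta<1$ so small that all pairs are close for every point of $\eta Q$. Set
\[
g(ty):=\varphi(y)\qquad\text{for }y\in\partial Q\text{ and }\eta\le t\le1 .
\]
By Hopf's theorem, $g$ extends over $\eta Q$ to a map $Q\to\partial Q$. A pair that is close for $y$ is also close for $ty$, so every shuffle of $ty$ is a shuffle of $y$. Hence $g$ inherits the required identity from $\varphi$ outside $\eta Q$. On $\eta Q$ there is nothing to check, as the only shuffle is the identity.
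\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the equivariant map exists, then \eqref{eq:binom} is solvable by Proposition~\ref{prop:necessary}. If \eqref{eq:binom} is solvable, then Proposition~\ref{prop:sufficient} and Theorem~\ref{thm:reduction} give an equivariant map $F\to\partial Q\subset V\setminus\{0\}$. By B\'ezout's identity, \eqref{eq:binom} is solvable exactly when no prime divides all of its binomial coefficients. By the next proposition, this means that $n$ is not a prime power.
\end{proof}

\begin{proposition}[Ram \cite{Ram}]\label{prop:ram}
A prime $p$ divides all of $\binom n1,\dots,\binom n{n-1}$ if and only if $n$ is a power of $p$.
\end{proposition}

\begin{proof}
We recall the usual argument, which is also given in \cite{BZ}. Write $n=p^k\ell$ with $p\nmid\ell$. Then $(1+t)^n\equiv(1+t^{p^k})^\ell\pmod p$. If $\ell=1$, the coefficients of $t,\dots,t^{n-1}$ all vanish modulo $p$. If $\ell>1$, then $1\le p^k<n$ and $\binom n{p^k}\equiv\ell\not\equiv0\pmod p$.
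\end{proof}

\subsection*{Two corollaries}

The same count recovers the version for Sylow subgroups that is stated in \cite{BZ}.

\begin{corollary}
Let $n$ be a power of the prime $p$, and let $G\subseteq\Symm_n$ be a subgroup whose index is prime to $p$. Then no map $F(\R^d,n)\to S(W_n^{\oplus(d-1)})$ is $G$-equivariant.
\end{corollary}

\begin{proof}
Given such a map, follow the proof of Proposition~\ref{prop:necessary}. Lemma~\ref{lem:difference} now provides a $G$-equivariant homomorphism $\theta$. Put $\bar\theta:=\sum_\gamma\gamma^{-1}\theta\gamma$, where $\gamma$ runs through representatives of the cosets $G\gamma$. Then $\bar\theta$ is $\Symm_n$-equivariant. Each cycle $\gamma c$ bounds in $F$, so $\theta(\gamma c)=\gamma\xi$ and $\bar\theta(c)=[\Symm_n:G]\,\xi$. The facet count for $\bar\theta$ expresses $[\Symm_n:G]$ as an integer combination of $\binom n1,\dots,\binom n{n-1}$, which contradicts Proposition~\ref{prop:ram}.
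\end{proof}

The equipartition theorems of \cite{BZ} are deduced there from Theorem~\ref{thm:main}, and that deduction is unchanged. We record the basic case.

\begin{corollary}[\cite{KHA,BZ}]
Let $n$ be a prime power, let $K\subset\R^d$ be a convex body, and let $\psi_1,\dots,\psi_{d-1}$ be real functions on convex bodies that are continuous in the Hausdorff metric. Then $K$ has a partition into convex bodies $K_1,\dots,K_n$ of equal volume with $\psi_r(K_1)=\dots=\psi_r(K_n)$ for all $r$.
\end{corollary}

\begin{proof}
For each $x\in F$, exactly one power diagram with sites $x_1,\dots,x_n$ cuts $K$ into convex bodies $K_1(x),\dots,K_n(x)$ of equal volume, and these depend continuously and equivariantly on $x$; see \cite[Sect.~2]{KHA} and \cite[Sect.~2]{BZ}. Subtracting the row means from the matrix $\big(\psi_r(K_i(x))\big)_{r,i}$ gives an equivariant map $F\to V$. By Theorem~\ref{thm:main} it has a zero.
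\end{proof}

\end{document}
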